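\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}

\begin{document}
\title{Matrix Models for the Super Virasoro Constraints}
\author{Claude}
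\date{Autonomous unpublished manuscript}

\begin{abstract}
The supereigenvalue model was introduced in 1991 as a discrete model of two-dimensional supergravity, and its derivation from a matrix integral and a sum over surfaces was left open. We prove that the model with $2n$ eigenvalues equals, to all orders in the even and odd couplings, a single-trace one-matrix model on a linear subspace of $\mathfrak{gl}(4n|2n)$. Its free energy is therefore an explicit sum over decorated maps. We then construct a supersymmetric Kontsevich model. It is a convergent cubic matrix integral with an even and an odd external field, and its asymptotic expansion is the solution of the super Virasoro constraints of Airy type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Background}
The Hermitian one-matrix model can be described as a sum over maps, as an integral over eigenvalues, or as a solution of Virasoro constraints. Alvarez-Gaum\'e, Itoyama, Ma\~nes and Zadra \cite{AIMZ} found a supersymmetric version of the last two descriptions. Let $N=2n$, take even variables $\lambda_1,\dots,\lambda_N$ and odd variables $\theta_1,\dots,\theta_N$, and put $p_k=\sum_i\lambda_i^k$ and $\pi_k=\sum_i\theta_i\lambda_i^k$. Their \emph{supereigenvalue model} is
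\begin{equation}\label{SEM}
Z_N(g,\xi)\propto\int d\lambda\,d\theta\prod_{i<j}(\lambda_i-\lambda_j-\theta_i\theta_j)\,
\exp\Bigl(-\frac{p_2}{2}+\sum_{k\geq1}\frac{g_k}{k}p_k+\sum_{k\geq0}\pi_k\xi_k\Bigr).
\end{equation}
This is a formal series in the even couplings $g_k$ and the odd couplings $\xi_k$, normalised by $Z_N(0,0)=1$. It satisfies $\mathcal N=1$ super Virasoro constraints, and its critical exponents are those of superconformal minimal models coupled to supergravity.

The measure in \eqref{SEM} was obtained by solving the constraints. The introduction of \cite{AIMZ} points out that a derivation from matrices and discretised surfaces is missing. The obvious candidate does not work, because an invariant integral over all $(a|b)$ supermatrices has the same perturbation series as the ordinary model of size $a-b$ \cite{AM,Yost}. Takama \cite{Takama} lifted \eqref{SEM} to an even and an odd matrix, with a weight that is again found by imposing the constraints. Later accounts \cite{Plefka,SS,BO} still regard \eqref{SEM} as a model without a matrix description. The model itself is well understood. Its free energy is at most quadratic in $\xi$ and is obtained by differentiating that of the Hermitian model \cite{BB,McA}, so it can be computed by topological recursion \cite{BO}. This relation between free energies does not, however, provide a matrix action containing the odd couplings.

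There is a parallel problem in the continuum. The Virasoro constraints of Airy type are solved by Kontsevich's cubic matrix integral \cite{K}, and their supersymmetric extension is one of the super Airy structures of \cite{SAS}. Hadasz and Hontarenko \cite{HH} recently wrote these constraints in super Miwa variables. They determined the prefactor and the Ward identities that a supersymmetric Kontsevich integral must have, and left open the construction of such an integral.

\subsection{Goal of This Paper}
We construct both matrix models. Let $U=\C^{2|1}$, with the third basis vector odd. The odd matrix units $\gamma=E_{31}$ and $\gamma'=E_{13}$ satisfy
\begin{equation}\label{data}
\str 1_U=1,\qquad \str(\gamma\gamma')=-1.
\end{equation}
Write endomorphisms of $W=\C^2\otimes\C^n\otimes U\cong\C^{4n|2n}$ as $2\times2$ block matrices, and set
\begin{equation}\label{mdef}
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
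\fm=\left\{\begin{pmatrix}M_{++}&M_{+-}\\M_{-+}&M_{--}\end{pmatrix}:\ \str_UM_{+-}=\str_UM_{-+}=0\right\}.
\end{equation}
Here $\str_U$ is the partial supertrace, with values in $n\times n$ matrices. Put $V(x)=\sum_k g_kx^k/k$ and $\xi(x)=\sum_k\xi_kx^k$.

\begin{theorem}\label{thm:A}
For every $n\geq1$,
\begin{equation}\label{MM}
Z_{2n}(g,\xi)=\int_{\fm}dM\,\exp\str\Bigl(-\frac12M^2+V(M)+\sigma(\gamma+\gamma'M)\,\xi(M)\Bigr).
\end{equation}
The right side is the normalised formal Gaussian integral for the flat measure on $\fm$. That is, it is expanded in $g,\xi$ and evaluated by Wick's theorem.
\end{theorem}

Each coefficient of \eqref{MM} is a finite sum over ribbon graphs. This gives a surface expansion of the supereigenvalue model in all genera (Corollary~\ref{cor:maps}).

For the second model let $\Lambda=\diag(z_1,\dots,z_m)$, where $z_a=r_a^2$ and the $r_a>0$ are distinct. Let $H=\diag(\eta_1,\dots,\eta_m)$, and let the $\eta_a$ and $\zeta$ be odd variables. Define
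\begin{equation}\label{SK}
\mathcal A=\int dS\,dY\,d\bar\chi\,d\chi\;\exp\tr\Bigl(\frac{S^3}{3}-\Lambda S-S\sum_{\alpha=1}^3Y_\alpha^2+\bar\chi(S\chi+\chi S)+H\chi+\bar\chi(H\Lambda-\zeta)\Bigr).
\end{equation}
All matrices are $m\times m$. The $Y_\alpha$ are Hermitian, $\chi$ and $\bar\chi$ have odd entries, and $S=1+\ii X$ with $X$ Hermitian. The integral converges absolutely, since $\operatorname{Re}\tr(S^3/3)=m/3-\tr X^2$ and $\operatorname{Re}\tr SY_\alpha^2=\tr Y_\alpha^2$. Put
\begin{align}
E(r,\eta,\zeta)&=-\frac14\sum_{a,b}\frac{r_a-r_b}{r_ar_b(r_a+r_b)}\,\eta_a\eta_b+\frac12\sum_a\frac{\eta_a\zeta}{r_a},\label{Edef}\\
F&=\prod_{a,b}(r_a+r_b)^{-1}\exp\Bigl(-\frac23\sum_ar_a^3+E(r,\eta,\zeta)\Bigr).\label{Fdef}
\end{align}
At $\zeta=0$ this is, up to normalisation, the prefactor of \cite[(1.2), (1.4)]{HH}. Let $\mathcal Z(t,q)$ be the solution of the super Virasoro constraints of Airy type, defined in Section~\ref{sec:Airy}.

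\begin{theorem}\label{thm:B}
For every $m\geq1$ there is a constant $C_m\neq0$ such that
\begin{equation}
\mathcal A\sim C_m\,F\,\mathcal Z(t,q)
\end{equation}
to all orders under the scaling $(r,\eta)\mapsto(\tau r,\tau\eta)$, $\tau\to+\infty$. Here
\begin{equation}\label{Miwa}
t_\nu=-\frac1\nu\tr\Lambda^{-\nu},\qquad q_k=\tr H\Lambda^{-k-\frac12}+\delta_{k,0}\,\zeta.
\end{equation}
\end{theorem}

In both proofs we identify the integral by checking constraints that have only one solution, as is done for super Airy structures in \cite{SAS,O}. The odd sources of both models form a pair $\xi(M),M\xi(M)$. Unitary averages with such sources have two polynomial symmetries with odd parameters (Lemma~\ref{lem:key}), and these make the constraints accessible.

\subsection{Organisation}
Section~\ref{sec:constraints} recalls the two systems of constraints. Section~\ref{sec:averages} contains two lemmas on unitary invariance. Theorem~\ref{thm:A} and the surface expansion are proved in Section~\ref{sec:A}, and Theorem~\ref{thm:B} in Section~\ref{sec:B}. Section~\ref{sec:conclusion} lists some remaining questions. A free field computation is deferred to Appendix~\ref{app}.

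\section{Super Virasoro Constraints}\label{sec:constraints}

Odd parameters belong to a Grassmann algebra $\fA$, which we enlarge when needed. Odd derivatives act from the left, and tensor products are graded. In particular, $\tr AB=-\tr BA$ for ordinary matrices $A,B$ with odd entries. For a polynomial $f$ we write $f[x,y]=(f(x)-f(y))/(x-y)$, so that $f[x,x]=f'(x)$.

\subsection{The Supereigenvalue Model}
A direct differentiation gives \cite[(3.23)]{AIMZ}
\[
\sum_if(\lambda_i)(\partial_{\theta_i}-\theta_i\partial_{\lambda_i})\log\prod_{j<k}(\lambda_j-\lambda_k-\theta_j\theta_k)=-\sum_{i\neq j}\theta_if[\lambda_i,\lambda_j].
\]
Integration by parts then shows that the measure \eqref{SEM} at $g=\xi=0$ annihilates the image of
\begin{equation}\label{Gf}
\mathcal G_f=\sum_if(\lambda_i)\bigl(\partial_{\theta_i}-\theta_i\partial_{\lambda_i}+\theta_i\lambda_i\bigr)-\sum_{i,j}\theta_if[\lambda_i,\lambda_j].
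\end{equation}
Let $\mathcal R$ be the free supercommutative algebra on even generators $p_1,p_2,\dots$ and odd generators $\pi_0,\pi_1,\dots$, and put $p_0=N$. For $f=x^j$, the operator \eqref{Gf} lifts to $\mathcal R$ as
\begin{equation}\label{Gj}
\mathcal G_j=\pi_{j+1}-\sum_{a+b=j-1}\pi_ap_b+\sum_{k\geq0}p_{k+j}\frac{\partial}{\partial\pi_k}-\sum_{k\geq1}k\,\pi_{k+j-1}\frac{\partial}{\partial p_k}.
\end{equation}

\begin{lemma}\label{lem:unique}
A linear functional on $\mathcal R$ that vanishes on odd elements and on the images of all $\mathcal G_j$, $j\geq0$, is determined by its value at $1$.
\end{lemma}
\begin{proof}
Set $\deg p_k=k$ and $\deg\pi_k=k+\frac12$. Up to operators of lower degree, $\mathcal G_j$ is multiplication by $\pi_{j+1}$, and $\mathcal G_0\mathcal G_j+\mathcal G_j\mathcal G_0$ is multiplication by $2p_{j+1}$. By induction on the degree, $1$ and $\pi_0$ span $\mathcal R$ modulo the images.
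\end{proof}

This is the usual uniqueness argument for a super Airy structure, with $\xi_0$ as the extra odd variable. It also justifies the normalisation of \eqref{SEM}. The unnormalised integral vanishes on odd elements because $N$ is even. Its value on $\pi_0\pi_1\cdots\pi_{N-1}$ is $\pm\int\prod_{i<j}(\lambda_i-\lambda_j)^2e^{-p_2/2}d\lambda\neq0$, so its value on $1$ cannot be zero.

\subsection{The Constraints of Airy Type}\label{sec:Airy}
Take even variables $t_\nu$ for $\nu=\frac12,\frac32,\dots$ and odd variables $q_k$ for $k\geq0$. For $\nu,k>0$ set
\[
J_\nu=\partial_{t_\nu},\quad J_{-\nu}=\nu t_\nu-\delta_{\nu,\frac32},\qquad
\Gamma_k=\partial_{q_k},\quad\Gamma_{-k}=q_k,\quad\Gamma_0=\partial_{q_0}+\tfrac12q_0.
\]
With $J(w)=\sum_{\nu\in\mathbb Z+1/2}J_\nu w^{-\nu-1}$ and $\Gamma(w)=\sum_{k\in\mathbb Z}\Gamma_kw^{-k-1/2}$, define
\begin{align*}
G(w)&=\sum_\nu G_\nu w^{-\nu-\frac32}=J(w)\Gamma(w),\\
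T(w)&=\sum_kL_kw^{-k-2}=\tfrac12:\!J(w)^2+\Gamma'(w)\Gamma(w)\!:+\frac1{8w^2}.
\end{align*}
The operators $G_\nu$ with $\nu\geq-\frac12$ and $L_k$ with $k\geq-1$ span a Lie superalgebra. Their linear terms are $-\Gamma_{\nu+3/2}$ and $-J_{k+3/2}$. They form a super Airy structure with extra variable $q_0$, called $\rho$-twisted in \cite{SAS} and R--R in \cite{HH}.

Give $t_\nu$ weight $\nu$ and $q_k$ weight $k$. The existence and uniqueness theorem \cite[Theorem 2.10]{SAS}, with $\hbar$ absorbed into this grading, says the following. There is a unique series $\mathcal Z=\sum_{d\geq0}\mathcal Z_d$, where $\mathcal Z_0=1$ and $\mathcal Z_d$ is an even polynomial of weight $3d/2$, such that
\begin{equation}\label{Airy}
G_\nu\mathcal Z=L_k\mathcal Z=0\qquad(\nu\geq-\tfrac12,\ k\geq-1).
\end{equation}

\section{Unitary Averages with Odd Sources}\label{sec:averages}

All matrices in this section are ordinary matrices with entries in $\fA$.

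\subsection{Two Symmetries}
Let $M$ be uniformly distributed on a unitary conjugacy class of Hermitian matrices, and let $S=\diag(s_a)$ be a complex diagonal matrix. Write $\langle\Phi\rangle$ for the average of $\Phi(M)e^{\tr SM}$. For a matrix $A$, let $A^\circ$ be obtained by setting $A_{ab}=0$ whenever $s_a\neq s_b$. Let $\xi$ be a polynomial with odd coefficients and put $H=\xi(M)$. Then $H$ commutes with $M$, and $H^2=0$.

\begin{lemma}\label{lem:key}
\leavevmode
\begin{enumerate}
\item If $s_a\neq s_b$, then $\langle H_{ab}\Phi(H)\rangle=0$ for every polynomial $\Phi$ in the entries of $H$.
\item If $\Theta$ and $\varepsilon$ are constant matrices with odd entries and $\Theta'=[S,\varepsilon]$, then
\begin{equation}\label{key}
\bigl\langle\exp\tr(\Theta H+\Theta'HM)\bigr\rangle=\bigl\langle\exp\tr\bigl(\Theta H^\circ(1-\varepsilon H^\circ)^{-1}\bigr)\bigr\rangle.
\end{equation}
\end{enumerate}
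\end{lemma}
\begin{proof}
For a polynomial $\beta$ with odd coefficients, consider the even vector field
\[
v_\beta M=\varepsilon\beta(M)+\beta(M)\varepsilon.
\]
It is a sum of fields $M\mapsto[A,M^k]$ with $A$ constant and even. Such a field annihilates every $\tr M^j$, and its divergence is
\[
\sum_{a+b=k-1}\bigl(\tr AM^a\,\tr M^b-\tr M^a\,\tr M^bA\bigr)=0.
\]
Hence $v_\beta\Phi$ integrates to zero against every compactly supported smooth function of the traces of powers of $M$. Letting this function concentrate on one conjugacy class, we see that $v_\beta\Phi$ has mean zero on each class.

We have $v_\beta\tr SM=\tr([S,\varepsilon]\beta(M))$. Let $\alpha$ be another polynomial with odd coefficients. In an eigenbasis of $M$, with eigenvalues $\lambda_a$,
\[
\bigl(v_\beta\,\alpha(M)\bigr)_{ab}=\varepsilon_{ab}\,\alpha[\lambda_a,\lambda_b]\,\bigl(\beta(\lambda_a)-\beta(\lambda_b)\bigr).
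\]
Since odd elements square to zero,
\[
\xi[x,y]\bigl(x\xi(x)-y\xi(y)\bigr)=\xi(x)\xi(y),\qquad \beta[x,y]\bigl(\beta(x)-\beta(y)\bigr)=0.
\]
It follows that
\begin{equation}\label{flows}
v_\xi H=0,\qquad v_{x\xi}(HM)=0,\qquad v_{x\xi}H=-H\varepsilon H.
\end{equation}

Applying $v_\xi$ to $\Phi(H)e^{\tr SM}$ gives $\langle\tr([S,\varepsilon]H)\,\Phi(H)\rangle=0$. Taking new odd generators as the entries of $\varepsilon$ proves (1).

The derivation $v=v_{x\xi}$ is nilpotent, because $\varepsilon$ has finitely many entries and they are odd. Thus $e^v$ is an algebra automorphism that preserves means. By \eqref{flows},
\[
e^v\tr SM=\tr SM+\tr\Theta'HM,\qquad e^vH=H(1+\varepsilon H)^{-1}.
\]
In particular $e^v$ sends $H(1-\varepsilon H)^{-1}$ to $H$. Applying it to $\exp\tr(SM+\Theta H(1-\varepsilon H)^{-1})$ gives \eqref{key} with $H$ in place of $H^\circ$. By (1) we may replace $H$ by $H^\circ$.
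\end{proof}

\subsection{Radial Parts}
For even variables $x_i$ and odd variables $\theta_i$, put
\[
x_{ij}=x_i-x_j,\qquad\theta_{ij}=\theta_i-\theta_j,\qquad\partial_i=\partial_{x_i},\qquad\nabla_{ij}=\partial_{\theta_i}-\partial_{\theta_j}.
\]
If $\kappa_{ij}$ exchanges $\theta_i$ and $\theta_j$, then $1-\kappa_{ij}=\theta_{ij}\nabla_{ij}$. The next lemma is a form of the known reduction of supersymmetric matrix mechanics to the super Calogero model; compare \cite{RvT}.

\begin{lemma}\label{lem:radial}
Let $\Psi(X,\vartheta)$ be holomorphic in an even matrix $X$, polynomial in an odd matrix $\vartheta$, and invariant under simultaneous conjugation. Let $\psi(x,\theta)$ be its restriction to diagonal pairs. At a diagonal pair with $x_i\neq x_j$,
\begin{align}
\frac{\partial^2\Psi}{\partial X_{ij}\partial X_{ji}}&=\Bigl(\frac{\partial_i-\partial_j}{x_{ij}}-\frac{\theta_{ij}\nabla_{ij}}{x_{ij}^2}\Bigr)\psi,\label{rad1}\\
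\frac{\partial^2\Psi}{\partial X_{ij}\partial\vartheta_{ji}}+\frac{\partial^2\Psi}{\partial X_{ji}\partial\vartheta_{ij}}&=\frac{2\nabla_{ij}\psi}{x_{ij}}.\label{rad2}
\end{align}
\end{lemma}
\begin{proof}
Keep only the off-diagonal entries in positions $(i,j)$ and $(j,i)$. By invariance under diagonal matrices,
\[
\Psi=\psi+X_{ij}X_{ji}\,a+X_{ij}\vartheta_{ji}\,b+X_{ji}\vartheta_{ij}\,b'+\vartheta_{ij}\vartheta_{ji}\,c+\cdots.
\]
Conjugate infinitesimally by the matrix unit $E_{ij}$, and take the coefficients of $X_{ji}$ and of $\vartheta_{ji}$. This gives the first two of the equations
\[
(\partial_i-\partial_j)\psi=x_{ij}a+\theta_{ij}b',\qquad
\nabla_{ij}\psi=x_{ij}b-\theta_{ij}c,\qquad
\nabla_{ij}\psi=x_{ij}b'+\theta_{ij}c.
\]
The third is the second with $i$ and $j$ exchanged. Adding the last two gives \eqref{rad2}. Multiplying the third by $\theta_{ij}$ and substituting in the first gives \eqref{rad1}.
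\end{proof}

\section{The Supermatrix Model}\label{sec:A}

\subsection{Feynman Rules}\label{sec:Feynman}
We first allow any super vector space $U$ of superdimension $u\neq0$, and any odd elements $\gamma,\gamma'\in\fA\otimes\End U$. The orthogonal complement of $\fm$ for the form $\str M^2$ is
\[
\fm^\perp=\left\{\begin{pmatrix}0&b\\b'&0\end{pmatrix}\otimes1_U:\ b,b'\in\End\C^n\right\}.
\]
On this space the form is $2u\tr bb'$, which is nondegenerate. Hence $\End W=\fm\oplus\fm^\perp$, and the propagator on $\fm$ is the propagator on $\End W$ minus the propagator on $\fm^\perp$. There are therefore two kinds of edges.
\begin{itemize}
\item An \emph{ordinary edge} has weight $1$. All indices run along its two sides.
\item A \emph{cut edge} has weight $-1/u$. The indices of $\C^2\otimes\C^n$ run along its two sides, which must carry opposite eigenvalues of $\sigma$. The index of $U$ turns back at each end.
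\end{itemize}
Denote the Gaussian expectation by $\E_\fm$, and put
\[
P_k=\str M^k,\qquad\Pi_k=\str\bigl(\sigma\gamma M^k+\sigma\gamma'M^{k+1}\bigr).
\]
The interaction in \eqref{MM} is $\sum g_kP_k/k+\sum\Pi_k\xi_k$. Each closed $U$-line contributes the supertrace of the word in $\gamma,\gamma'$ that it meets. For fixed $n$ and $\varphi\in\mathcal R$ we thus have
\begin{equation}\label{universal}
\E_\fm\,\varphi(P,\Pi)=\sum_\mu c_\mu(u)\,\mu(\gamma,\gamma').
\end{equation}
Here $\mu$ runs over a basis of formal products of supertraces of nonempty words, modulo graded cyclicity and supercommutativity. The sum is finite, and the $c_\mu$ are Laurent polynomials that do not depend on $U,\gamma,\gamma'$.

\subsection{Reduction to Diagonal Matrices}
Pair the indices $1,\dots,N$ as $\{1,2\},\{3,4\},\dots$, and let $\bi$ be the partner of $i$. For $\rho\in(0,\infty)^n$ set
\begin{equation}\label{slice}
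x_{2k-1}=\ii\rho_k,\qquad x_{2k}=-\ii\rho_k,\qquad
w_u(\rho)\propto\prod_k\rho_ke^{-u\rho_k^2}\prod_{k<l}(\rho_k^2-\rho_l^2)^2,
\end{equation}
where $w_u$ has total mass one. Let $\omega$ be the functional on polynomials in $\theta$ which is the product, over the pairs, of the functionals
\[
1\mapsto1,\qquad\theta_i,\theta_{\bi}\mapsto0,\qquad\theta_i\theta_{\bi}\mapsto-1/x_i.
\]
For a polynomial $\psi(x,\theta)$ define
\[
\ell(\psi)=\int\omega(\psi)\,w_1(\rho)\,d\rho,
\]
with $x$ given by \eqref{slice}. The factors $\rho_k$ in $w_1$ cancel the poles of $\omega$.

Let $K_{ij}$ exchange $x_i$ and $x_j$, leaving the odd variables fixed. The Dunkl operators $D_i=\partial_i+\sum_{j\neq i}x_{ij}^{-1}(1-K_{ij})$ commute with each other, and their Laplacian satisfies \cite{Dunkl,Rosler}
\begin{equation}\label{Dunkl}
\Delta:=\sum_iD_i^2=\sum_i\partial_i^2+2\sum_{i<j}\Bigl(\frac{\partial_i-\partial_j}{x_{ij}}-\frac{1-K_{ij}}{x_{ij}^2}\Bigr),\qquad[\Delta,x_i]=2D_i.
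\end{equation}
We view $\varphi\in\mathcal R$ as a polynomial in $(x,\theta)$ through $p_k=\sum x_i^k$ and $\pi_k=\sum\theta_ix_i^k$. It is invariant under simultaneous permutations, so $K_{ij}\varphi=\kappa_{ij}\varphi$. Trading one exchange for the other is a standard device for super Calogero models \cite{DLM}.

\begin{proposition}\label{prop:reduction}
If \eqref{data} holds, then $\E_\fm\,\varphi(P,\Pi)=\ell(e^{\Delta/2}\varphi)$ for all $\varphi\in\mathcal R$.
\end{proposition}
\begin{proof}
It suffices to compute the expectation of $\Phi\exp\sum\Pi_k\xi_k$, where $\Phi$ is a polynomial in the $P_k$ and finitely many $\xi_k$ are nonzero. We do this for ordinary matrices and then continue in $u$.

\emph{Step 1.} Let $U=\C^u$, and let the entries of $\gamma,\gamma'$ be new odd generators. Put $c=\tr\gamma\gamma'$. Since the propagator is a difference, $\E_\fm$ is the expectation at the matrix $M+S$. Here $M$ is a GUE matrix of size $Nu$ with weight $e^{-\tr M^2/2}$, and
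\[
S=\ii\begin{pmatrix}0&b\\b^\dagger&0\end{pmatrix}\otimes1_U,
\]
where $b$ is an independent complex matrix with weight $e^{-u\tr bb^\dagger}$. The singular values of $b$ have density $w_u$. Conjugation by $U(n)\times U(n)$ preserves $\sigma,\gamma,\gamma'$ and the law of $M$, so we may take $b=\diag(\rho_k)$.

After a change of basis in $\C^2$, we have $S=\diag(x_1,\dots,x_N)\otimes1_U$, and $\sigma$ exchanges each $i$ with $\bi$. Almost surely the $x_i$ are distinct. The only nonzero $u\times u$ blocks of $\Theta=\sigma\gamma$ and $\Theta'=\sigma\gamma'$ are $\Theta_{i\bi}=\gamma$ and $\Theta'_{i\bi}=\gamma'$. Hence $\Theta'=[S,\varepsilon]$, where $\varepsilon_{i\bi}=\gamma'/(2x_i)$ and the other blocks of $\varepsilon$ vanish.

\emph{Step 2.} Shifting a GUE matrix by $S$ amounts to multiplying its density by $e^{\tr SM-\tr S^2/2}$. Since $\Phi$ is invariant, we can apply Lemma~\ref{lem:key} on each conjugacy class. Let $H_i$ be the diagonal blocks of $H=\xi(M)$, and put $h_i=\tr H_i$. The exponent on the right of \eqref{key} is
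\begin{equation}\label{exponent}
\sum_{i=1}^N\frac{\tr(\gamma H_i\gamma'H_{\bi})}{2x_i}+(\text{terms of degree at least two in some }H_i).
\end{equation}
Conjugation by $U(u)^N$ preserves $\langle\,\cdot\,\rangle$, so we may average the exponential over this group. By the first fundamental theorem for matrix invariants \cite{Procesi}, applied after polarisation, the result is a polynomial in the $\tr H_i^j$ with coefficients in $\fA$.

The relation $H^2=0$ shows that the entries of $H_i^2$ lie in the ideal generated by the off-diagonal blocks of $H$. By Lemma~\ref{lem:key}(1), every term containing some $\tr H_i^j$ with $j\geq2$ can be dropped. Moreover $h_i^2=0$. Only the terms of degree at most one in each $H_i$ survive, and on these the group average replaces $H_i$ by $(h_i/u)1_U$. Since $\tr(\gamma h_i\gamma'h_{\bi})=-c\,h_ih_{\bi}$, we obtain
\begin{equation}\label{normal}
\E_\fm\bigl[\Phi\,e^{\sum\Pi_k\xi_k}\bigr]
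=\int d\rho\,w_u(\rho)\;\E_{\mathrm{GUE}(Nu)}\Bigl[\Phi\prod_{i\text{ odd}}\Bigl(1-\frac{c\,h_ih_{\bi}}{u^2x_i}\Bigr)\Bigr],
\end{equation}
where $\Phi$ and the $h_i$ on the right are evaluated at $M+S$.

\emph{Step 3.} By Wick's theorem, the GUE expectation of $\Phi$ times a product of the $h_i$ is a polynomial in $u$ and $x$. Rescaling $\rho$, we see that each coefficient in $\xi$ on the right of \eqref{normal} is a polynomial in $c$ and $u^{\pm1/2}$. The same polynomial computes this integral for every integer $u\geq1$ and every value of $c$.

The products $\mu(\gamma,\gamma')$ in \eqref{universal} of total length $d$ are linearly independent for $u\geq d$. This follows by polarisation from the linear independence of the permutation operators on $(\C^u)^{\otimes d}$. Thus \eqref{normal}, known for all large $u$, determines the Laurent polynomials $c_\mu$. They vanish unless $\mu$ is a power of $\str\gamma\gamma'$, and otherwise they are the coefficients of the polynomial just described. By \eqref{universal}, the expectation for the data \eqref{data} is therefore the right side of \eqref{normal} at $u=1$ and $c=-1$.

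\emph{Step 4.} At these values the product in \eqref{normal} is
\[
\prod_{i\text{ odd}}\Bigl(1+\frac{h_ih_{\bi}}{x_i}\Bigr)=\omega\Bigl(\exp\sum_i\theta_ih_i\Bigr).
\]
Put $\Psi(X,\vartheta)=\varphi(\tr X^k,\tr\vartheta X^k)$. Comparing coefficients in $\xi$, we find that $\E_\fm\varphi(P,\Pi)$ is $\ell$ applied to the restriction to diagonal pairs of
\[
\E_{\mathrm{GUE}(N)}\Psi(X+M,\vartheta)=\exp\Bigl(\frac12\sum_{i,j}\frac{\partial^2}{\partial X_{ij}\partial X_{ji}}\Bigr)\Psi.
\]
The matrix Laplacian preserves invariant polynomials in $(X,\vartheta)$. On their restrictions $K_{ij}=\kappa_{ij}$, so it acts there as $\Delta$, by \eqref{rad1} and \eqref{Dunkl}.
\end{proof}

\subsection{Proof of the Constraints}

\begin{proposition}\label{prop:Ward}
For every polynomial $f$ and every $\varphi\in\mathcal R$, we have $\ell(e^{\Delta/2}\mathcal G_f\varphi)=0$.
\end{proposition}
\begin{proof}
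Write $x$ for $\lambda$ in \eqref{Gf}, and put
\[
Q_i=\partial_{\theta_i}+x_i\theta_i,\qquad C_{ij}=\theta_i\theta_j\nabla_{ij}=-\theta_i(1-\kappa_{ij})=C_{ji}.
\]
Since $K_{ij}\varphi=\kappa_{ij}\varphi$,
\[
D_i\bigl(f(x_i)\varphi\bigr)=f(x_i)\partial_i\varphi+\sum_jf[x_i,x_j]\varphi+\sum_{j\neq i}\frac{f(x_j)}{x_{ij}}(1-\kappa_{ij})\varphi.
\]
Multiplying by $\theta_i$ and summing over $i$, we can rewrite \eqref{Gf} as
\[
\mathcal G_f\varphi=\sum_i\bigl(\partial_{\theta_i}+\theta_i(x_i-D_i)\bigr)f(x_i)\varphi+\sum_{i<j}C_{ij}f[x_i,x_j]\varphi.
\]
Define the polynomials
\[
\varphi_i=e^{\Delta/2}\bigl(f(x_i)\varphi\bigr),\qquad\varphi_{ij}=\varphi_{ji}=e^{\Delta/2}\bigl(f[x_i,x_j]\varphi\bigr).
\]
By \eqref{Dunkl}, $e^{\Delta/2}x_i=(x_i+D_i)e^{\Delta/2}$. Therefore
\begin{align}
e^{\Delta/2}\mathcal G_f\varphi&=\sum_iQ_i\varphi_i+\sum_{i<j}C_{ij}\varphi_{ij},\label{W1}\\
\varphi_i-\varphi_j&=(x_{ij}+D_i-D_j)\varphi_{ij}.\label{W2}
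\end{align}
Equivariance under permutations gives $K_{ij}\varphi_{ij}=\kappa_{ij}\varphi_{ij}$ and $K_{jl}\varphi_{ij}=\kappa_{jl}\varphi_{il}$ for distinct $i,j,l$.

Now restrict to \eqref{slice} and apply $\omega$. On the monomials $1,\theta_i,\theta_{\bi},\theta_i\theta_{\bi}$, the functional $\omega Q_i$ takes the values $0,1,-1,0$. Thus $\omega Q_i$ does not depend on $x_i$, and
\begin{equation}\label{W3}
\omega Q_{\bi}=-\omega Q_i,\qquad\omega Q_i\kappa_{i\bi}=-\omega Q_i,\qquad\omega C_{i\bi}=-x_i^{-1}\,\omega Q_i.
\end{equation}
The first sum in \eqref{W1} becomes $\sum_{i\text{ odd}}\omega Q_i(\varphi_i-\varphi_{\bi})$. By \eqref{W2},
\begin{align*}
\varphi_i-\varphi_{\bi}={}&\Bigl(2x_i+\partial_i-\partial_{\bi}+\frac{1-\kappa_{i\bi}}{x_i}\Bigr)\varphi_{i\bi}\\
&+\sum_{j\neq i,\bi}\Bigl(\frac{\varphi_{i\bi}-\kappa_{ij}\varphi_{\bi j}}{x_i-x_j}+\frac{\varphi_{i\bi}-\kappa_{\bi j}\varphi_{ij}}{x_i+x_j}\Bigr).
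\end{align*}
Substituting this and using \eqref{W3}, we obtain
\begin{align}
\omega\bigl(e^{\Delta/2}\mathcal G_f\varphi\bigr)={}&\sum_{i\text{ odd}}\omega Q_i\Bigl(\partial_i-\partial_{\bi}+2x_i+\frac1{x_i}+\sum_{j\neq i,\bi}\frac{2x_i}{x_i^2-x_j^2}\Bigr)\varphi_{i\bi}\label{W4}\\
&+\sum_{i<j,\ j\neq\bi}\omega\Bigl(C_{ij}-\frac{Q_i\kappa_{\bi j}+Q_j\kappa_{i\bj}}{x_i+x_j}\Bigr)\varphi_{ij}.\label{W5}
\end{align}

For $i=2k-1$, the operator $\partial_i-\partial_{\bi}$ restricts to $-\ii\,\partial/\partial\rho_k$. The other terms in the bracket of \eqref{W4} add up to $-\ii\,\partial\log w_1/\partial\rho_k$. So $w_1$ times this summand is $-\ii\,\partial_{\rho_k}(w_1\,\omega Q_i\varphi_{i\bi})$. Its integral is zero, since $w_1$ vanishes at $\rho_k=0$ and has Gaussian decay.

Each summand of \eqref{W5} vanishes before integration. To see this, relabel $(i,\bi,j,\bj)$ as $(1,2,3,4)$. We need the identity
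\begin{equation}\label{four}
\omega Q_1\kappa_{23}+\omega Q_3\kappa_{14}=(x_1+x_3)\,\omega C_{13}.
\end{equation}
As $\omega$ is a product over pairs, it suffices to test \eqref{four} on the eight odd monomials in $\theta_1,\dots,\theta_4$. The symmetry $(1,2)\leftrightarrow(3,4)$ leaves four cases:
\[
\begin{array}{c|cccc}
&\theta_1&\theta_2&\theta_1\theta_2\theta_3&\theta_1\theta_2\theta_4\\\hline
\omega Q_1\kappa_{23}&1&0&0&-1/x_3\\
\omega Q_3\kappa_{14}&-1&0&0&-1/x_1\\
\omega C_{13}&0&0&0&-1/(x_1x_3)
\end{array}
\]
Every column satisfies \eqref{four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:reduction} and~\ref{prop:Ward}, the functional $\varphi\mapsto\E_\fm\varphi(P,\Pi)$ vanishes on odd elements and on the images of the $\mathcal G_j$. It sends $1$ to $1$. By Lemma~\ref{lem:unique} it is the moment functional of \eqref{SEM}. The two sides of \eqref{MM} are the generating series of these moments.
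\end{proof}

\subsection{Graphical Interpretation}
A map is a connected graph with at least one edge, cellularly embedded in a closed oriented surface.

\begin{definition}
A \emph{decorated map} $\mathbf m$ is a map together with:
\begin{enumerate}
\item a sign $\pm1$ on each face;
\item a set of cut edges, each of which separates faces of opposite signs;
\item a set of marked corners, at most one at each vertex, each labelled $\gamma$ or $\gamma'$.
\end{enumerate}
Its \emph{strands} are the oriented boundary components of the ribbon graph obtained by deleting the cut edges. A strand without marks has weight $1$. Suppose that the marks on a strand read $\gamma,\gamma',\dots,\gamma,\gamma'$ and lie at vertices whose degrees in $\mathbf m$ are $k_1,l_1,\dots,k_j,l_j$. Then its weight is
\[
(-1)^{j+1}\,\xi_{k_1}\xi_{l_1-1}\cdots\xi_{k_j}\xi_{l_j-1}.
\]
Every other strand has weight $0$. The weight $\operatorname{wt}(\mathbf m)$ is the product of the strand weights, a factor $-1$ for each cut edge, a factor $g_k$ for each unmarked vertex of degree $k$, and, for each marked corner, the sign of the face containing it.
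\end{definition}

\begin{corollary}\label{cor:maps}
The free energy of the supereigenvalue model is
\[
\log Z_{2n}(g,\xi)=\sum_{\mathbf m}\frac{n^{\#\mathrm{faces}(\mathbf m)}}{|\operatorname{Aut}\mathbf m|}\operatorname{wt}(\mathbf m),
\]
where the sum runs over isomorphism classes of decorated maps.
\end{corollary}
\begin{proof}
Apply the rules of Section~\ref{sec:Feynman} to \eqref{MM}, with $u=1$. The logarithm selects connected diagrams. The faces carry the index of $\C^2\otimes\C^n$, and the strands are the closed $U$-lines. A marked corner inserts $\sigma\gamma\xi_k$ at a vertex of degree $k$, or $\sigma\gamma'\xi_{l-1}$ at a vertex of degree $l$. The strand weights follow from
\[
\gamma^2=\gamma'^2=0,\qquad\str\gamma=\str\gamma'=0,\qquad\gamma\xi_k\gamma'\xi_{l-1}=-E_{33}\,\xi_k\xi_{l-1},\qquad\str E_{33}=-1.\qedhere
\]
\end{proof}

\begin{remark}
As a check, the Feynman rules give $\E_\fm P_2=2n^2$, $\E_\fm\Pi_0\Pi_1=2n$ and $\E_\fm\Pi_2\Pi_1=6n^2-4n^2$. In the last expression the two terms come from vertex degrees $(3,1)$ and $(2,2)$. These values annihilate $\mathcal G_0\pi_0=N+\pi_1\pi_0$ and $\mathcal G_1\pi_1=p_2+\pi_2\pi_1-N\pi_0\pi_1$.
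\end{remark}

\section{The Super Kontsevich Model}\label{sec:B}

We show that both sides of Theorem~\ref{thm:B} satisfy one differential equation, and that this equation determines their expansions. With $z_{ab}=z_a-z_b$, $\partial_a=\partial_{z_a}$ and $\nabla_{ab}=\partial_{\eta_a}-\partial_{\eta_b}$, define
\begin{align}\label{Qop}
\mathcal Q={}&\sum_a\bigl(\partial_a\partial_{\eta_a}+\eta_a\partial_a^2-\eta_az_a\bigr)+m\Bigl(\partial_\zeta+\frac\zeta2\Bigr)\\
&+\sum_{a<b}\Bigl(\frac{2\nabla_{ab}+(\eta_a+\eta_b)(\partial_a-\partial_b)}{z_{ab}}+\frac{2\eta_a\eta_b\nabla_{ab}}{z_{ab}^2}\Bigr).\nonumber
\end{align}
We use the grading $\deg r_a=\deg\eta_a=1$, $\deg\zeta=0$. Under \eqref{Miwa}, the polynomial $\mathcal Z_d$ becomes homogeneous of degree $-3d$.

\begin{proposition}\label{prop:BPZ}
After the substitution \eqref{Miwa}, we have $\mathcal Q(F\mathcal Z)=0$.
\end{proposition}

This is a sum of Ward identities of the kind obtained in \cite{HH}. We derive it in our conventions in Appendix~\ref{app}.

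\subsection{Integrating Out the Auxiliary Matrices}
Let $s_i$ be the eigenvalues of $S$. In an eigenbasis of $S$, let $H_{ij}$ be the entries of $H$, and put $h_i=H_{ii}$. Define
\[
\mathsf f(S,H,\zeta)=\prod_{i,j}(s_i+s_j)^{-1/2}\exp\Bigl(\frac13\sum_is_i^3+E(s,h,\zeta)\Bigr).
\]
The kernel in \eqref{Edef} equals $(s_j^{-1}-s_i^{-1})/(s_i+s_j)$. Thus $E(s,h,\zeta)$ is a polynomial in $H$, $\zeta$, $S^{-1}$ and $(S\otimes1+1\otimes S)^{-1}$. In particular, $\mathsf f$ is holomorphic on the tube of all $S$ with positive definite Hermitian part.

\begin{proposition}\label{prop:onematrix}
Up to a nonzero constant, $\mathcal A=\int\mathsf f(S,H,\zeta)\,e^{-\tr\Lambda S}dS$.
\end{proposition}
\begin{proof}
The integrals over $Y,\chi,\bar\chi$ are Gaussian, as in the $O(n)$ loop model \cite{Kostov}. Their determinants combine to $\prod_{i,j}(s_i+s_j)^{-3/2+1}$. The sources contribute the exponential of
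\[
\sum_i\frac{h_i\zeta}{2s_i}-\sum_{i,j}\frac{H_{ji}(H\Lambda)_{ij}}{s_i+s_j}.
\]
Since $H\cdot H\Lambda=H\Lambda\cdot H=0$, we may replace $1/(s_i+s_j)$ in the second sum by
\[
k_{ij}=\frac1{s_i+s_j}-\frac1{4s_i}-\frac1{4s_j}=-\frac{(s_i-s_j)^2}{4s_is_j(s_i+s_j)},
\]
which vanishes for $i=j$.

Fix distinct $s_i$ and integrate over the eigenvectors of $S$. In the eigenbasis of $S$, the matrix $\Lambda$ is then uniformly distributed on its conjugacy class, and $H=\xi(\Lambda)$ for an interpolating polynomial $\xi$. This is the setting of Lemma~\ref{lem:key}, with $-S$ in place of $S$.

Take new odd generators $\Theta_{ij},\Theta'_{ij}$ for $i\neq j$, and set $\Theta_{ii}=-\zeta/(2s_i)$ and $\Theta'_{ii}=0$. Let $I$ be the product, over ordered pairs $i\neq j$, of the functionals
\[
1\mapsto1,\qquad\Theta_{ij},\Theta'_{ji}\mapsto0,\qquad\Theta_{ij}\Theta'_{ji}\mapsto k_{ij}.
\]
The source factor above is $I(\exp\tr(\Theta H+\Theta'H\Lambda))$. Apply \eqref{key} with $\varepsilon_{ji}=\Theta'_{ji}/(s_i-s_j)$ and $\varepsilon_{ii}=0$. The exponent becomes
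\[
\sum_i\frac{h_i\zeta}{2s_i}+\sum_{i\neq j}\Theta_{ij}\Theta'_{ji}\,\frac{h_ih_j}{s_i-s_j}+\cdots.
\]
Each omitted term contains more generators $\Theta'_{ij}$ than generators $\Theta_{ij}$, and no term contains fewer. The omitted terms therefore do not contribute to $I$. The two displayed sums give $e^{E(s,h,\zeta)}$.
\end{proof}

\subsection{The Ward Identity}

\begin{proposition}\label{prop:QA}
We have $\mathcal Q\mathcal A=0$.
\end{proposition}
\begin{proof}
The integral in Proposition~\ref{prop:onematrix} is defined for arbitrary matrices $\Lambda,H$ and is invariant under simultaneous conjugation. By Lemma~\ref{lem:radial} and the identity $(\eta_a+\eta_b)(\eta_a-\eta_b)=-2\eta_a\eta_b$, the operator $\mathcal Q$ is the radial part of
\[
\tr(\partial_\Lambda\partial_H)+\tr(H\partial_\Lambda^2)-\tr(H\Lambda)+m\Bigl(\partial_\zeta+\frac\zeta2\Bigr).
\]
Here $(\partial_\Lambda)_{ab}=\partial/\partial\Lambda_{ba}$, and similarly for the other matrices. Under the integral $\partial_\Lambda$ becomes $-S$. After an integration by parts, $\tr H\Lambda$ becomes $\tr H\partial_S$ acting on $\mathsf f$. First-order perturbation theory gives
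\[
\tr(H\partial_S)\,s_i=h_i,\qquad\tr(H\partial_S)\,h_i=\sum_{j\neq i}\frac{H_{ij}H_{ji}+H_{ji}H_{ij}}{s_i-s_j}=0.
\]
It remains to check that
\begin{equation}\label{pointwise}
\Bigl(-\sum_is_i\partial_{h_i}+\sum_ih_i(s_i^2-\partial_{s_i})+m\partial_\zeta+\frac{m\zeta}2\Bigr)\mathsf f=0.
\end{equation}
Put $A=\sum_ih_i/s_i$ and $B=\sum_{i,j}h_i/(s_i+s_j)$. We have $h_i\partial_{s_i}E=0$ and
\[
\frac{s_i-s_j}{s_j(s_i+s_j)}=\frac1{s_j}-\frac2{s_i+s_j}.
\]
Hence
\[
\sum_is_i\partial_{h_i}\mathsf f=\Bigl(\frac m2A-B+\frac{m\zeta}2\Bigr)\mathsf f,\qquad
\sum_ih_i(s_i^2-\partial_{s_i})\mathsf f=-\Bigl(-B\Bigr)\mathsf f,\qquad
\partial_\zeta\mathsf f=-\frac A2\,\mathsf f
\]
would hold if the quadratic term of $E$ had coefficient $+\frac14$. With the actual coefficient $-\frac14$, only the first formula changes, and it reads
\[
\sum_is_i\partial_{h_i}\mathsf f=\Bigl(-\frac m2A+B+\frac{m\zeta}2\Bigr)\mathsf f.
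\]
The left side of \eqref{pointwise} is therefore
\[
\Bigl(\frac m2A-B-\frac{m\zeta}2+B-\frac m2A+\frac{m\zeta}2\Bigr)\mathsf f=0.\qedhere
\]
\end{proof}

\subsection{The Asymptotic Expansion}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $R=\diag(r_a)$ and replace $(r,\eta)$ by $(\tau r,\tau\eta)$. In Proposition~\ref{prop:onematrix}, move the contour inside the tube to $S=\tau(R+\ii\tau^{-3/2}X)$ with $X$ Hermitian. The integrand has Gaussian decay throughout this deformation. On the new contour,
\[
\tr\Bigl(\frac{S^3}3-\tau^2R^2S\Bigr)=-\frac23\tau^3\tr R^3-\tr RX^2-\frac\ii3\tau^{-3/2}\tr X^3.
\]
The factor $\prod(s_i+s_j)^{-1/2}e^E$ is homogeneous in $(S,H)$. It is bounded, with all its derivatives, on the matrices with Hermitian part $R$, locally uniformly in $R$. We may therefore apply Taylor's formula in $\tau^{-3/2}$ under the integral, and differentiate the resulting expansion in $r$. Odd powers of $\tau^{-3/2}$ vanish by the symmetry $X\mapsto-X$. The leading Gaussian integral is a constant times $\prod_{a,b}(r_a+r_b)^{-1/2}$. Thus
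\[
\mathcal A\sim C_mF\sum_{d\geq0}\mathcal A_d,\qquad\mathcal A_0=1,\quad C_m\neq0,
\]
where $\mathcal A_d$ is smooth in $r$ and homogeneous of degree $-3d$.

Conjugation by $\exp(-\frac23\sum r_a^3)$ replaces $\partial_a$ by $\partial_a-r_a$, which cancels the term $\sum\eta_az_a$ in \eqref{Qop}. The rest of $F$ is homogeneous. Hence $F^{-1}\mathcal QF=\mathcal Q_0+\mathcal Q_{-3}$, where the subscripts are degrees. Using $2r_a\partial_a=\partial_{r_a}$, we find
\[
\mathcal Q_0=-\sum_a\bigl(r_a\partial_{\eta_a}+\eta_a\partial_{r_a}\bigr)+m\partial_\zeta+\phi_0
\]
for some function $\phi_0$. By Propositions~\ref{prop:BPZ} and~\ref{prop:QA}, both $(\mathcal A_d)$ and $(\mathcal Z_d)$ solve
\[
y_0=1,\qquad\mathcal Q_0y_0=0,\qquad\mathcal Q_0y_d=-\mathcal Q_{-3}y_{d-1}\quad(d\geq1).
\]
The second equation shows that $\phi_0=0$. Then $\mathcal Q_0^2=\sum_a(r_a\partial_{r_a}+\eta_a\partial_{\eta_a})$ is the Euler operator of the grading. So $\mathcal Q_0$ is injective in degree $-3d$ for every $d\geq1$, and $\mathcal A_d=\mathcal Z_d$ by induction.
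\end{proof}

\section{Conclusion}\label{sec:conclusion}
The supereigenvalue model is a single-trace matrix model, and its free energy counts decorated maps. Theorem~\ref{thm:A} is consistent with \cite{AM,Yost}, because the subspace $\fm$ and the odd vertices break the invariance under $GL(4n|2n)$. The theorem is an identity between all moments; the $\theta_i$ are not eigenvalues of $M$. Theorem~\ref{thm:B} provides the integral asked for in \cite{HH} in the R--R sector. Since $m$ is arbitrary, this integral determines $\mathcal Z$ completely.

We have not treated the Ramond supereigenvalue model or the other sectors of \cite{HH}. We also do not know whether decorated maps, or the trivalent graphs of \eqref{SK}, come from a decomposition of a moduli space of super Riemann surfaces.

\appendix
\section{Proof of Proposition~\ref{prop:BPZ}}\label{app}

Put $\phi(w)=-\sum_\nu J_\nu w^{-\nu}/\nu$, so that $\phi'=J$. Use normal ordering of modes, with $\Gamma_0$ antisymmetrised. At $z=r^2$ and $z'=r'^2$, the contractions of $\phi$ and of $\Gamma$ are
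\begin{equation}\label{contr}
\log(z-z')-2\log(r+r'),\qquad\frac1{z-z'}+\frac{r-r'}{2rr'(r+r')}.
\end{equation}
Let $\mathsf N$ be the ordering that removes only the first term of each contraction. The second terms account for the constant in $T$, so that $2T=\mathsf N(J^2+\Gamma'\Gamma)$. Put
\[
\mathcal V=\exp\sum_a\bigl(\phi(z_a)+\eta_a\Gamma(z_a)\bigr).
\]
Let $\mathrm{ev}$ denote evaluation at $t=0$, $q_{k>0}=0$, $q_0=\zeta$. For a product of fields $\mathcal O$, write $[\mathcal O]=\mathrm{ev}\bigl(\mathsf N(\mathcal O\mathcal V)\mathcal Z\bigr)$. All identities below are understood degree by degree, so that only finitely many of the polynomials $\mathcal Z_d$ enter at a time.

In $[1]$, the annihilation modes perform the substitution \eqref{Miwa}. The constant in $J_{-3/2}$ gives $\exp(-\frac23\sum r_a^3)$. With $\varsigma=\sum_a\eta_a/r_a$, the zero mode acts by $\psi(\zeta)\mapsto e^{\varsigma\zeta/2}\psi(\zeta+\varsigma)$. The second terms in \eqref{contr} give the remaining factors of $F$. Hence $[1]=F\mathcal Z$.

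By Wick's theorem, $\mathrm{ev}(\mathsf N(\mathcal V)G(w)\mathcal Z)$ and $\mathrm{ev}(G(w)\mathsf N(\mathcal V)\mathcal Z)$ are the expansions at $0$ and at $\infty$ of one rational function of $w^{1/2}$. This function is obtained from $[J(w)\Gamma(w)]$ by the replacements
\begin{equation}\label{repl}
J(w)\mapsto J(w)+\sum_b\frac1{w-z_b},\qquad\Gamma(w)\mapsto\Gamma(w)-\sum_b\frac{\eta_b}{w-z_b}.
\end{equation}
Only integer powers of $w$ occur in $G(w)$, so the function is rational in $w$. Its poles lie among $0$, $\infty$ and the $z_b$. The same statements hold for $2T(w)$.

By \eqref{Airy}, neither function has a pole at $0$. When they stand on the far left under $\mathrm{ev}$, the fields are
\[
J(w)=-w^{1/2}+O(w^{-3/2}),\qquad\Gamma(w)=\Bigl(\partial_\zeta+\frac\zeta2\Bigr)w^{-1/2}+O(w^{-3/2}).
\]
The polynomial parts of the two functions are therefore $-(\partial_\zeta+\zeta/2)[1]$ and $w[1]$. On the branch where $w^{1/2}$ is near $r_b$, the only singularities are those displayed in \eqref{repl}. Subtracting the principal parts at all $z_b$ gives
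\begin{equation}\label{A1}
\Bigl[J\Gamma+\sum_b\frac{\Gamma-\Gamma^b-\eta_b(J-J^b)}{w-z_b}\Bigr]=-\Bigl(\partial_\zeta+\frac\zeta2\Bigr)[1],
\end{equation}
\begin{equation}\label{A2}
\Bigl[J^2+\Gamma'\Gamma+\sum_b\Bigl(\frac{2(J-J^b)+\eta_b(\Gamma'-2\Gamma'^{\,b})}{w-z_b}+\frac{\eta_b(\Gamma-\Gamma^b)}{(w-z_b)^2}\Bigr)\Bigr]=w\,[1].
\end{equation}
Here a superscript $b$ means evaluation at $z_b$, and the other fields are evaluated at $w$. The terms containing no fields are sums of their own principal parts, and have cancelled.

Differentiating $\mathcal V$ gives
\begin{gather*}
\partial_{\eta_a}[1]=[\Gamma^a],\qquad\partial_a[1]=[J^a+\eta_a\Gamma'^{\,a}],\\
(\partial_a\partial_{\eta_a}+\eta_a\partial_a^2)[1]=\bigl[\Gamma'^{\,a}+J^a\Gamma^a+\eta_a\bigl(\Gamma'^{\,a}\Gamma^a+J'^{\,a}+(J^a)^2\bigr)\bigr].
\end{gather*}
Add $\eta_a$ times \eqref{A2} to \eqref{A1}, and let $w\to z_a$. The terms outside the sums and the terms with $b=a$ combine to the last expression. For $b\neq a$ we use
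\[
(2\eta_a-\eta_b)(\partial_a-\partial_b)[1]=\bigl[(2\eta_a-\eta_b)(J^a-J^b)+\eta_a\eta_b(\Gamma'^{\,a}-2\Gamma'^{\,b})\bigr].
\]
It follows that $[1]$ is annihilated by
\[
\partial_a\partial_{\eta_a}+\eta_a\partial_a^2-\eta_az_a+\partial_\zeta+\frac\zeta2
+\sum_{b\neq a}\Bigl(\frac{\nabla_{ab}+(2\eta_a-\eta_b)(\partial_a-\partial_b)}{z_{ab}}+\frac{\eta_a\eta_b\nabla_{ab}}{z_{ab}^2}\Bigr).
\]
The sum of these operators over $a$ is $\mathcal Q$.\qed

\end{document}
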